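\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Ergodic single thermostats and constraints of the thermodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deterministic thermostats are used to compute canonical averages along a single trajectory, which is legitimate only if their flow is ergodic. Whether one thermostat variable can achieve this has so far been supported only by numerical experiments, while the known theorems point the other way. In this paper, we prove that every confining mechanical system admits a real-analytic, time-reversible thermostat with one variable whose flow is defined almost everywhere and is weakly mixing for the Gibbs measure. With two or more degrees of freedom, no thermostat variable is needed at all. These numbers are optimal. The thermostats can be written as Dirac dynamical systems induced by a nonlinear nonholonomic constraint on the entropy of a heat bath, and the force is constructed on one energy shell after another.
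\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

A deterministic thermostat is a modification of Newton's equations, possibly involving additional variables, that leaves the Gibbs measure invariant. Since the work of Nos\'e \cite{No} and Hoover \cite{Ho}, such equations have been a standard tool of molecular dynamics, where ensemble averages are replaced by time averages. This replacement requires ergodicity.

The rigorous results on thermostats with a single variable are negative. Legoll, Luskin and Moeckel \cite{LLM1,LLM2} found KAM tori for Nos\'e--Hoover oscillators with large thermostat mass. Butler \cite{Bu} obtained such tori for a wide class of single thermostats coupled to integrable systems. Watanabe and Kobayashi \cite{WK} studied a family of one-variable thermostats and suggested that several variables are required, as in \cite{KBB,MKT}. Ergodicity has been proved for thermostats that contain noise, see \cite{EL,LNT}.

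On the numerical side, an apparently ergodic single thermostat for the harmonic oscillator was found in \cite{HSH}. Hoover and Hoover \cite{HH1} then posed the problem of sampling the canonical ensemble ergodically with a single thermostat for other potentials. The prize attached to this problem went to Tapias, Bravetti and Sanders for their numerical evidence on three one-dimensional potentials, see \cite{TBS,HH2}. To our knowledge, ergodicity has not been proved for any single thermostat, even for the harmonic oscillator. General constructions of ergodic flows, such as \cite{An}, do not apply, because a thermostat must keep the equation $\dot q=p$ together with a prescribed invariant measure.

\medskip

\textit{We prove here that an ergodic single thermostat exists for every confining potential in every dimension, and we determine the smallest possible number of thermostat variables.}

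\paragraph{Thermostated mechanical systems.}
Let $Q$ be a connected open subset of a product of $n\ge1$ lines and circles. Let $V\in C^\infty(Q)$ be \textit{confining}, by which we mean that its sublevel sets are compact and
\[
\int_Q(1+|\nabla V|)\,e^{-V}dq<\infty .
\]
The masses and $k_BT$ are scaled to one. We add $m\ge0$ thermostat variables $\xi\in\R^m$ to the momenta $p\in\R^n$ and write
\[
v=(p,\xi)\in\R^d,\qquad d=n+m,\qquad M=Q\times\R^d,\qquad h=V(q)+\tfrac12|v|^2 .
\]
The Gibbs measure is the probability measure $\mu=\mathcal Z^{-1}e^{-h}dq\,dv$. Given a smooth map $F:M\to\R^d$, consider
\begin{equation}\label{ode}
\dot q=p,\qquad \dot v=-\nabla V(q)+F(q,v),
\end{equation}
where $\nabla V$ is completed by $m$ zeros. This system preserves $\mu$ if and only if
\begin{equation}\label{gibbs}
\operatorname{div}_vF=\langle F,v\rangle .
\end{equation}
We then call $F$ a \textit{thermostat with $m$ variables}; compare \cite{WK,Ra}. It is \textit{reversible} if $F$ is even in $v$, that is, if $\iota(q,v)=(q,-v)$ reverses time. The Nos\'e--Hoover thermostat is $F=(-\xi p,\,|p|^2-n)$, with $m=1$.

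\begin{theorem}\label{main}
Let $V$ be a confining potential.
\begin{itemize}
\item[(i)] If $n+m\ge2$, there is a reversible real-analytic thermostat with $m$ variables such that $\mu$-almost every solution of \eqref{ode} exists for all $t\in\R$ and the flow $\varphi_t$ is weakly mixing. In particular, for every $f\in L^1(\mu)$,
\[
\lim_{t\to\infty}\frac1t\int_0^tf(\varphi_sx)\,ds=\int f\,d\mu\qquad\text{for $\mu$-almost every $x$.}
\]
No solution remains in a compact set for all $t\geq0$. If $Q$ is the whole product of lines and circles, $F$ extends to an entire function.
\item[(ii)] If $n=1$ and $m=0$, no thermostat has an almost everywhere defined ergodic flow.
\end{itemize}
\end{theorem}

\begin{remark}[Scope of the result]
This is an existence theorem. The force $F$ is obtained as a limit, it is not a weak coupling, and we have no bound on its growth. A null set of solutions may escape to infinity in finite time. We make no claim about the particular equations of \cite{HSH,TBS}.
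\end{remark}

\paragraph{Constraints of the thermodynamic type.}
Thermostats can be written in the formalism of Gay-Balmaz and Yoshimura \cite{GY}. They encode a non-Hamiltonian force as a constraint on an entropy variable, with coefficients that may depend arbitrarily on the velocities. Such a constraint defines a distribution on phase space, hence a Dirac structure. The total energy is conserved and the equation $\dot q=p$ holds, whatever the coefficients are.

In \cite{GY} the constraint is given by a phenomenological law. Here it is determined by the force $F$, which we prescribe on successive energy shells. Two operations alternate, and each changes the constraint only at high energy. The first makes the flow almost weakly mixing over a long finite time. The second forces \textit{every} trajectory to leave a larger compact set, so that it reaches the region where the constraint is still free. The second operation is what excludes invariant tori.

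Several other ingredients have precedents. Thermostats were written with an antisymmetric matrix and a conserved energy in \cite{SF}. Our auxiliary random motion resamples velocities, as Andersen's thermostat \cite{And} does. Its comparison with a frozen random rule follows Gallavotti's treatment of recollisions in the Lorentz gas \cite{Ga}. Obtaining ergodicity from a sequence of open conditions goes back to \cite{OU}, and to \cite{Pr} for homeomorphisms of $\R^n$. The passage to an analytic limit uses Whitney's Gaussian approximation \cite{Wh}.

\paragraph{Plan of the paper.}
In \S\ref{s2} we give the Dirac formulation of thermostats and describe the changes of constraint that we use. The two operations are carried out in \S\ref{s3} and \S\ref{s4}. In \S\ref{s5} we iterate them and prove Theorem \ref{main}. Examples are given in \S\ref{s6}.

\section{Thermostats as constraints of the thermodynamic type}\label{s2}

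In this section we identify thermostats with a class of Dirac dynamical systems. We then construct a reference thermostat and explain how to modify it in thin layers.

\subsection{Dirac formulation}

A two-form $\omega$ and a distribution $\Delta$ on a manifold induce the (almost) Dirac structure
\[
D_\Delta=\{(w,\alpha)\mid w\in\Delta,\ \alpha-\mathbf i_w\omega\in\Delta^\circ\},
\]
where $\Delta^\circ$ is the annihilator of $\Delta$, see \cite{Co,GY}. We regard $\xi$ as the momentum of $m$ cyclic coordinates, and write $\hat q\in\hat Q=Q\times\R^m$. An ideal heat bath at unit temperature has an entropy $S$ and internal energy $S$. Following \cite[\S4.3]{GY}, we take on $T^*\hat Q\times\R$
\[
\omega=d\hat q^{\,i}\wedge dv_i,\qquad \Delta=\{\delta S+\langle F(q,v),\delta\hat q\rangle=0\},\qquad E=h+S .
\]
For a curve $z=(\hat q,v,S)$, the condition $(\dot z,\mathbf dE)\in D_\Delta$ says that $\dot z\in\Delta$ and that
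\[
\langle\nabla V+\dot v,d\hat q\rangle+\langle v-\dot{\hat q},dv\rangle+dS
\]
is a multiple of $dS+\langle F,d\hat q\rangle$. The multiple must be one. We obtain $\dot{\hat q}=v$, the system \eqref{ode}, and the nonlinear constraint
\begin{equation}\label{entropy}
\dot S=-\langle F,v\rangle .
\end{equation}
This leads to the following statement.

\begin{proposition}\label{dirac}
The Dirac system $(\dot z,\mathbf dE)\in D_\Delta$ conserves $E$.
\begin{itemize}
\item[(a)] It preserves $e^Sd\hat q\,dv\,dS$ if and only if $F$ is a thermostat. On each level of $E$, with the cyclic coordinates removed, this measure induces a multiple of $\mu$.
\item[(b)] If $F$ is a reversible thermostat with $\int|\langle F,v\rangle|\,d\mu<\infty$, then almost every solution is global.
\end{itemize}
\end{proposition}

\noindent\textbf{Proof.}
Equations \eqref{ode} and \eqref{entropy} give $\dot h=-\dot S$. The divergence with respect to $e^Sd\hat q\,dv\,dS$ is $\operatorname{div}_vF+\dot S$, and $e^S=e^Ee^{-h}$. This proves (a).

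For (b), let $t_+(x)$ be the forward existence time. The local flow preserves $\mu$, so
\[
\int_M\int_0^{\min(t,t_+(x))}|\dot S|\,ds\,d\mu(x)\le t\int|\langle F,v\rangle|\,d\mu<\infty .
\]
Thus $h=E-S$ stays bounded on bounded time intervals for almost every $x$. Since $h$ is proper, $t_+=\infty$ almost everywhere. Reversibility gives the same for negative times. $\blacksquare$

\medskip

If $F$ does not depend on $v$, then \eqref{gibbs} forces $F=0$. The coefficients of the constraint must therefore depend on the velocities, as \cite{GY} allows. From now on, and until the proof of Theorem \ref{main}(ii), we assume $d\ge2$.

\subsection{Regular constraints}

A \textit{stream matrix} is a smooth antisymmetric $d\times d$ matrix $\Psi(q,v)$ that is odd in $v$. It defines the reversible thermostat
\begin{equation}\label{stream}
(F_\Psi)_i=\sum_j\Big(\frac{\partial\Psi_{ij}}{\partial v_j}-v_j\Psi_{ij}\Big),
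\end{equation}
since $e^{-|v|^2/2}F_\Psi$ is the divergence of an antisymmetric matrix. We write $X_\Psi$, or simply $X$, for the vector field \eqref{ode}.

\paragraph{A reference thermostat.}
Put $u=v_1$, $w=v_2$ and $V_i=\partial V/\partial q_i$, with $V_2=0$ if $n=1$. Define
\[
\beta=2\sqrt{1+V_1^2}-\sqrt e\,V_1\cos w>0,\qquad
\alpha=e^{w^2/2}\int_0^w\big[(1-y^2)\beta(q,y)+V_1\big]e^{-y^2/2}dy .
\]
The standard Gaussian means of $1-y^2$ and $(1-y^2)\cos y$ are $0$ and $e^{-1/2}$. So the integrand is even with total integral zero. Hence $\alpha$ is odd in $w$, and $|\alpha|\le C(1+|V_1|)(1+|w|)$.

Let $\Psi_0$ have the entries $(\Psi_0)_{12}=-(\Psi_0)_{21}=\psi:=\alpha+(1-V_2)u$ and no others. Then
\[
|\langle F_{\Psi_0},v\rangle|=|u\psi_w-w\psi_u|\le C(1+|\nabla V|)(1+|v|)^3,
\]
which is $\mu$-integrable. Moreover
\[
Xu=(1-w^2)\beta-w(1-V_2)u,\qquad Xw=-1+u\psi .
\]
If $u=Xu=0$, then $w=\pm1$ and $X^2u=2w\beta\ne0$.

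\paragraph{Regular stream matrices.}
We call $\Psi$ \textit{regular} if $\Psi-\Psi_0$ has compact support and the functions $v_1$, $X_\Psi v_1$, $X_\Psi^2v_1$ have no common zero. We have just seen that $\Psi_0$ is regular. Regularity survives any perturbation with compact support in $\{v_1\neq0\}$, and any $C^2$-small perturbation supported in a fixed compact set.

For regular $\Psi$, the flow $\varphi_t$ is defined almost everywhere, by Proposition \ref{dirac}. No arc of a trajectory lies in $\{v_1=0\}$. Every nonempty open part of this hypersurface contains a point where $X$ is transverse to it.

We write $K_R=\{h\le R\}$. We say that $K_R$ is \textit{non-trapping} if no solution stays in $K_R$ for all $t\in\R$. Considering limit sets shows that no solution then stays in $K_R$ for all $t\ge0$.

\subsection{Gates and layers}

\paragraph{Gates.}
Write $q=(q_1,q')$. A \textit{gate} is a set $\Gamma=\{c\}\times B\times D$ with compact closure in $M\cap\{v_1>0\}$. Here $B$ is an open box in the variables $q'$, omitted if $n=1$, and $D$ is an open box in $\R^d$. Its \textit{fibres} are the sets $\{(c,q')\}\times D$, and $\iota\Gamma$ is its \textit{mirror}.

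Since $\dot q_1=v_1$ for every constraint, the flux of $\mu$ through $\{q_1=c\}$ does not depend on the thermostat. It is
\[
\nu=\mathcal Z^{-1}|v_1|\,e^{-h}dq'\,dv .
\]
For every Borel set $\Sigma$ contained in finitely many gates and mirrors, or in their closures,
\begin{equation}\label{flux}
\mu\{x\mid\varphi_sx\in\Sigma\text{ for some }s\in[0,t]\}\le t\,\nu(\Sigma).
\end{equation}

\paragraph{Layers.}
A \textit{profile} at $q_1=c$ is a smooth antisymmetric matrix $\Phi(s,q',v)$, odd in $v$, with compact support in $\{0<s<1,\ (c,q')\in Q,\ v_1\ne0\}$. On $\{v_1>0\}$, the $s$-dependent field $Y=F_\Phi/v_1$ generates an isotopy $g_s$, $0\le s\le1$, of $\{q_1=c,\ v_1>0\}$. This isotopy fixes $q'$ and preserves $\nu$.

Conversely, let $Y(s,v)$ have compact support in $(0,1)\times D$ and preserve $v_1e^{-|v|^2/2}dv$. Then $Y=F_\Phi/v_1$ for some $\Phi$ with compact support in $(0,1)\times D$. This is the Poincar\'e lemma with compact supports in degree $d-1$. One extends $\Phi$ to $-D$ as an odd function.

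We \textit{insert a layer} of width $\delta$ into a regular $\Psi$ by setting
\[
\Psi^\delta=\Psi+\delta^{-1}\Phi\big((q_1-c)/\delta,\,q',v\big).
\]
This is again regular. Write $\dot v=A$ for the original field $X_\Psi$. Where $v_1>0$, we use $s=(q_1-c)/\delta$ as independent variable, and the new equations become
\[
\frac{dt}{ds}=\frac{\delta}{v_1},\qquad
\frac{dq'}{ds}=\frac{\delta\,(p_2,\dots,p_n)}{v_1},\qquad
\frac{dv}{ds}=Y+\frac{\delta A}{v_1}.
\]
Smooth dependence on $\delta$, forwards and backwards in $s$, gives the following.

\begin{lemma}\label{cross}
Uniformly for $z$ in compact subsets of $\{q_1=c,\ v_1>0\}$, the $\Psi^\delta$-trajectory of $z$ reaches $q_1=c+\delta$ in time $O(\delta)$. At $q_1=c+\delta s$ it is within $O(\delta)$ of $g_sz$. Every point of the support of the layer lies on such a crossing, with $z$ in a fixed compact set, or on its image under $\iota$. As $\delta\to0$, the layer thus acts as $g_1$ on $\{v_1>0\}$ and as $\iota g_1^{-1}\iota$ on $\{v_1<0\}$.
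\end{lemma}

Finitely many layers at distinct values of $c$ are disjoint for small $\delta$, so the lemma applies to each of them.

We also need a known approximation result, see \cite{BG}. We recall its proof.

\begin{lemma}\label{cube}
For $d\ge2$, every measure-preserving bijection of $(0,1)^d$ is a limit in measure of time-one maps of smooth divergence-free fields with compact support in $(0,1)\times(0,1)^d$.
\end{lemma}

\noindent\textbf{Proof.}
These limits form a closed group. It contains the half-turn of any sub-box in a coordinate plane. To see this, flow for half a period along homothetic, centrally symmetric convex curves that fill most of the rectangle, and cut off. A half-turn of the union of two adjacent subcubes, followed by a half-turn of each, exchanges them by translation. The group therefore contains all permutations of dyadic subcubes, and these are dense by the weak approximation theorem \cite{Ha}. $\blacksquare$

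\section{Approximate weak mixing by a change of constraint at high energy}\label{s3}

In this section we obtain approximate weak mixing without changing the constraint on a given non-trapping set. We first let the velocities jump at random on finitely many gates. We then replace the random jumps by a deterministic map, and this map by layers.

We fix a regular $\Psi$ for which $K_R$ is non-trapping, and put $U=M\setminus K_R$. We also fix $\varepsilon\in(0,1)$, $t_0>0$, and real bounded continuous functions $f_1,\dots,f_k$ of mean zero. A pair of paths $(x_s,x'_s)$ is called \textit{$(t,\varepsilon)$-good} if
\[
\Big|\frac1t\int_0^tf_j(x_s)f_j(x'_s)\,ds\Big|<\varepsilon,\qquad j=1,\dots,k .
\]

\subsection{The random motion}

\paragraph{Choice of the gates.}
The sets $U_\pm=U\cap\{\pm v_1>0\}$ are connected, as one sees by first increasing $|v_1|$. List the open boxes $J\times B\times D$ with rational endpoints and compact closure in $U_+$, each of them infinitely often. Choose pairwise distinct $c_i\in J_i$ so that the values attached to any one box are dense in its interval $J$. Set
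\[
\Gamma_i=\{c_i\}\times B_i\times D_i,\qquad \Gamma^r=\bigcup_{i\le r}(\Gamma_i\cup\iota\Gamma_i).
\]

Let $\mathcal H_\lambda\subset L^2(\mu)$ be the space of functions with $\theta\circ\varphi_t=e^{i\lambda t}\theta$. Such functions have traces on transversals. Let $\mathcal H^r_\lambda\subset\mathcal H_\lambda$ consist of those whose trace is constant on almost every fibre of $\Gamma^r$. These closed subspaces decrease with $r$.

\begin{lemma}\label{eigen}
The space $\bigcap_r\mathcal H^r_\lambda$ consists of the constants if $\lambda=0$, and is zero otherwise.
\end{lemma}

\noindent\textbf{Proof.}
Let $\theta$ lie in the intersection, and consider one of the boxes. The trace of $\theta$ on $\{c\}\times B\times D$ depends continuously on $c$ in $L^2$, because nearby traces are related by the smooth flow. It is independent of $v$ for a dense set of $c$, hence for all $c\in J$. Thus $\theta=\theta(q)$ on the box.

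The equation $X\theta=i\lambda\theta$ now reads $\langle p,\nabla\theta\rangle=i\lambda\theta$ in the sense of distributions, for all $p$ in an open set. This gives $\nabla\theta=0$ and $\lambda\theta=0$. So $\theta$ is constant on $U_+$, and likewise on $U_-$, and both constants vanish if $\lambda\neq0$. If $\lambda=0$ they agree, because $X$ is transverse to $\{v_1=0\}$ somewhere in $U$. Every trajectory meets the open set $U$, and the claim follows. $\blacksquare$

\medskip

Let $\Pi^r_\lambda$ be the orthogonal projection onto $\mathcal H^r_\lambda$. The spaces $\mathcal H_\lambda$ are mutually orthogonal and $f_j$ has mean zero. Dominated convergence therefore gives
\begin{equation}\label{pp}
\lim_{r\to\infty}\sum_\lambda\|\Pi^r_\lambda f_j\|^2=0 .
\end{equation}
Let $M^r$ be the set of points whose trajectory meets $\Gamma^r$. The indicator of $M\setminus\bigcup_rM^r$ lies in every $\mathcal H_0^r$ and is not the constant $1$. Hence $\mu(M^r)\to1$.

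\paragraph{Resampling on the gates.}
By recurrence, the flow on $M^r$ is the special flow over the first return map $\Theta$ of $(\Gamma^r,\nu)$. The return time $\tau$ is bounded below, so the number of returns in a given time is bounded.

The \textit{random motion} follows the flow until it reaches a point $x\in\Gamma^r$. It then jumps to a point $y$ of the same fibre, drawn with density proportional to $|v_1|e^{-|v|^2/2}$, and continues. Both $\Theta$ and the jumps preserve $\nu$. With initial law $\mu$, this is therefore a stationary Markov process. Let $\mathsf P_t$ be its contraction semigroup on $L^2(\mu)$.

Suppose that $\mathsf P_t\theta=e^{i\lambda t}\theta$ for all $t\ge0$. We claim that $\theta\in\mathcal H^r_\lambda$. By stationarity, $\mathbb E|\theta(x_t)-e^{i\lambda t}\theta(x_0)|^2=0$. On paths without jumps, this gives the eigenfunction equation outside $M^r$. It also gives $\theta(\varphi_sy)=e^{i\lambda s}\theta^+(y)$ for $0<s<\tau(y)$, with some function $\theta^+$ on $\Gamma^r$. On paths with one jump, it gives
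\[
\theta^+(y')=e^{i\lambda\tau(y)}\theta^+(y)
\]
for almost every $y$ and almost every $y'$ in the fibre of $\Theta y$. Thus $\theta^+$ is constant on fibres and $\theta^+\circ\Theta=e^{i\lambda\tau}\theta^+$, which proves the claim.

The correlation $C_j(t)=\langle\mathsf P_{|t|}f_j,f_j\rangle$ is continuous and positive definite. By the mean ergodic theorem and the claim, its spectral measure has mass at most $\|\Pi^r_\lambda f_j\|^2$ at $\lambda$. For two independent random motions, Wiener's lemma yields
\[
\lim_{t\to\infty}\mathbb E\Big(\frac1t\int_0^tf_j(x_s)f_j(x'_s)\,ds\Big)^2
=\lim_{t\to\infty}\frac1{t^2}\int_0^t\!\!\int_0^tC_j(s-s')^2\,ds\,ds'
\le\Big(\sum_\lambda\|\Pi^r_\lambda f_j\|^2\Big)^2 .
\]
By \eqref{pp} we can fix $r$, and then $t_1\ge t_0$, with two properties: the pair is $(t_1,\varepsilon)$-good with probability greater than $1-\varepsilon/2$, and $\mu(M^r)^2>1-\varepsilon/4$.

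\paragraph{A small target.}
Replace each $D_i$ by a small open sub-box. This gives an $\iota$-invariant set $\Sigma_0\subset\Gamma^r$, and we arrange that $t_1\nu(\Sigma_0)<\varepsilon/3$. A motion starting in $M^r$ almost surely jumps infinitely often. Each jump lands in $\Sigma_0$ with conditional probability bounded below. So there is $t_2>t_1$ such that the event
\[
\mathcal E=\{\text{the pair is $(t_1,\varepsilon)$-good, and both motions land in $\Sigma_0$ before time $t_2$}\}
\]
has probability greater than $1-\varepsilon$. We shall keep this strict inequality through three approximations.

\subsection{From random jumps to a smooth constraint}

Let $G$ be a $\nu$-preserving bijection of $\bigcup_{i\le r}\Gamma_i$ that preserves the fibres. We extend it to the mirrors by $\iota G^{-1}\iota$. The \textit{$G$-motion} follows the flow and jumps from $x\in\Gamma^r$ to $Gx$. A pair of $G$-motions is always started with the law $\mu\otimes\mu$.

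\paragraph{Freezing the randomness.}
The density $v_1e^{-|v|^2/2}$ is a product. A change of each coordinate therefore identifies $D_i$, with its normalized flux, with the unit cube. Divide this cube into $N^d$ equal subcubes, and divide $B_i$ into $N^{n-1}$ equal boxes. The products of these pieces are called \textit{cells}.

We choose a random map $G_N$ as follows. Over each box of $B_i$, permute the subcubes by a uniform random permutation. Then apply to each subcube a uniform random translation modulo that subcube. All these choices are independent.

Consider a pair of motions up to time $t_2$. List the jumps $x_l\to y_l$ of the first motion, followed by those of the second. Put
\[
(a_l,b_l)=(x_l,y_l)\ \text{ on a gate},\qquad (a_l,b_l)=(\iota y_l,\iota x_l)\ \text{ on a mirror}.
\]
For $G$-motions we have $b_l=Ga_l$. Call the pair of paths \textit{free} if the $a_l$ lie in distinct cells and the $b_l$ lie in distinct cells.

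For $G_N$-motions, condition on the initial points and on the earlier jumps. Suppose that $x_l$ lies on a gate, in a cell that contains no earlier $a_j$. Then $y_l$ is uniformly distributed over the part of the fibre whose cells contain no earlier $b_j$. On that part, its density is at least the density for the random motion. The same holds on a mirror, with $G_N^{-1}$ in place of $G_N$. Multiplying these densities, we get
\begin{equation}\label{dom}
\mathbb E\big[(\mu\otimes\mu)(\mathcal E\text{ holds for the $G_N$-motions})\big]
\ \ge\ \mathbb P(\text{the random motions are free and satisfy }\mathcal E).
\end{equation}

We next show that, for the random motions, the $a_l$ are almost surely distinct points, and so are the $b_l$. Given $x_l$ and all earlier data, $y_l$ has no atoms. So the only coincidences to exclude are $x_l=x_j$ and $x_l=\iota y_j$ with $j<l$. There are three cases.
\begin{itemize}
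\item The jump $l$ is the first one of the second motion. Then $x_l$ has no atoms and is independent of the first motion.
\item Otherwise $x_l=\Theta y_{l-1}$. Since $\Theta$ is injective, $x_l$ almost surely differs from every point determined before $y_{l-1}$ was drawn.
\item There remains $\Theta y_{l-1}=\iota y_{l-1}$. By reversibility, the midpoint of this flight is fixed by $\iota$, so it lies in $\{v=0\}$. The trajectories through $\{v=0\}$ fill a set of dimension at most $n+1<n+d$. This set has zero flux, while the law of $y_{l-1}$ is absolutely continuous with respect to $\nu$.
\end{itemize}
The diameters of the cells tend to zero, so the random motions are free with probability tending to one as $N\to\infty$. By \eqref{dom}, there is a deterministic map $G=G_N$ for which $\mathcal E$ has probability greater than $1-\varepsilon$.

\paragraph{Smoothing the jumps.}
Over each box of $B_i$, the map $G$ acts by a single bijection of the cube. Approximate this bijection by Lemma \ref{cube} and pass to a profile. Multiply the profile by a cutoff in $q'$ that is supported in the box and equals one on most of it. Summing over the boxes gives a profile at each $c_i$, supported in $\Gamma_i\cup\iota\Gamma_i$. The resulting smooth maps $g=g_1$ converge to $G$ in measure as the approximations improve.

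Composition and inversion of measure-preserving bijections are continuous for convergence in measure. By Lusin's theorem, so is composition with a fixed measurable function. Hence the landing points, the indicators of landing in $\Sigma_0$, the jump times and the time averages all converge in measure. The event $\mathcal E$ is defined by strict inequalities. By Fatou's lemma, it has probability greater than $1-\varepsilon$ for the $g$-motions, for some such $g$.

\paragraph{Inserting the layers.}
Insert these $r$ profiles with width $\delta$. For small $\delta$ the layers are supported in $U$. Almost every $g$-motion exists on $[0,t_2]$ and has finitely many jumps there. By Lemma \ref{cross} and continuous dependence on initial data, the $\Psi^\delta$-trajectory with the same initial point converges to it, uniformly away from the jump times. So the time averages converge.

Let $\Sigma$ be the union of $\Sigma_0$ and its translate by $\delta$ in $q_1$. If the $g$-motion lands in the open set $\Sigma_0$, then for small $\delta$ the $\Psi^\delta$-trajectory leaves the corresponding layer through $\Sigma$. Moreover $\nu(\Sigma)\to2\nu(\Sigma_0)$. A last application of Fatou's lemma proves the following result, with $\Psi'=\Psi^\delta$ and $\delta$ small.

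\begin{proposition}\label{mix}
Let $\Psi$ be regular, with $K_R$ non-trapping, and let $f_1,\dots,f_k$, $\varepsilon$, $t_0$ be as above. There exist a regular $\Psi'$ equal to $\Psi$ near $K_R$, a time $t_1\ge t_0$, and a finite union $\Sigma$ of gates and their mirrors with closure in $M\setminus K_R$, such that:
\begin{itemize}
\item $t_1\nu(\Sigma)<\varepsilon$;
\item with $\mu\otimes\mu$-probability greater than $1-\varepsilon$, a pair of $\Psi'$-trajectories is $(t_1,\varepsilon)$-good and both trajectories meet $\Sigma$.
\end{itemize}
\end{proposition}

\section{Removal of trapped trajectories}\label{s4}

The thermostat of Proposition \ref{mix} may have bounded invariant sets of small positive measure, which changes at much higher energy could never reach. In this section we remove them. We use layers that send a trajectory to high energy and bring it back almost to the point where it entered.

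We keep $\Psi'$, $\Sigma$, $t_1$, $\varepsilon$ and $U$ as in \S\ref{s3}, let $\varphi_t$ be the flow of $\Psi'$, and fix $R'>R$. Put
\[
W=\{x\mid\varphi_sx\in K_{R'}\text{ for all }s\in[0,t_1]\},\qquad
W(Z)=\{x\in W\mid\varphi_sx\in Z\text{ for some }s\in[0,t_1]\}.
\]
If $Z$ is compact and $Z^\rho$ is its closed $\rho$-neighbourhood, then $W(Z^\rho)$ decreases to $W(Z)$ as $\rho\to0$.

\paragraph{Gates that meet every trapped trajectory.}
Let $\Lambda$ be the set of points whose trajectory stays in $K_{R'}$ for all $t\in\R$ and never meets $\Sigma$. It is compact, because meeting an open transversal is an open condition. It is invariant under the flow and under $\iota$, and $\mu(\Lambda)<\varepsilon$. Since $W(\Lambda)=\Lambda$, we can choose $\rho$ with $\mu(W(\Lambda^\rho))<\varepsilon$.

Every trajectory in $\Lambda$ meets $U$, because $K_R$ is non-trapping. By regularity it meets $U\cap\{v_1\ne0\}$. It therefore passes through a small gate or mirror with closure in $\Lambda^\rho\cap U$. By compactness, finitely many of these suffice for all of $\Lambda$.

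Adding the gates of $\Sigma$, we obtain a finite family, which we relabel $\Gamma_j=\{c_j\}\times B_j\times D_j$. Every trajectory trapped in $K_{R'}$ meets some $\Gamma_j\cup\iota\Gamma_j$. By \eqref{flux},
\[
\mu\Big(W\Big(\bigcup_j\overline\Gamma_j\cup\iota\overline\Gamma_j\Big)\Big)<2\varepsilon .
\]

\paragraph{Closed excursions.}
From a point of $D_j$, draw a segment $\gamma_j$ in the direction of increasing $v_1$. Take it so long that $h>R'$ at its far end for $q_1=c_j$ and all $q'\in\overline B_j$. Let $Z$ be the union of the compact sets
\[
\{c_j\}\times\overline B_j\times(\overline D_j\cup\gamma_j)
\]
and their mirrors. Then $Z\subset U\cap\{v_1\neq0\}$. As $d\ge2$, the segments carry no flux, so $\mu(W(Z))<2\varepsilon$. Fix $\rho'$ such that $Z^{\rho'}\subset U\cap\{v_1\ne0\}$ and $\mu(W(Z^{\rho'}))<2\varepsilon$.

Let $O_j$ be a thin connected open neighbourhood of $\overline D_j\cup\gamma_j$ in $\R^d$. Consider the fields $F_\Phi/v_1$, where $\Phi(v)$ has compact support in $O_j$. They span $\R^d$ at every point of $O_j$. So the group generated by their flows has open orbits, and is transitive on $O_j$.

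Each point of $\overline D_j$, together with a neighbourhood, is thus carried by a finite product of such flows to points where $h>R'$ for all $q'\in\overline B_j$. Finitely many of these neighbourhoods cover $\overline D_j$. We run the corresponding isotopies one after another, and follow each one by its reverse. We multiply the resulting profile by a cutoff in $q'$ that equals one near $\overline B_j$, and extend it to be odd in $v$. If several gates have the same $c_j$, we concatenate their profiles. The isotopies obtained in this way satisfy
\begin{equation}\label{loop}
g_1=\mathrm{id},\qquad\text{and for each }z\in\Gamma_j\text{ there is $s$ with }h(g_sz)>R' .
\end{equation}

Insert these layers into $\Psi'$ with width $\delta$, and call the result $\Psi^\delta$. If the $O_j$ and the cutoffs are thin enough and $\delta$ is small, the layers are supported in $Z^{\rho'}$. The trajectories of points of $W\setminus W(Z^{\rho'})$ are then unchanged on $[0,t_1]$.

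\paragraph{No trajectory remains trapped.}
Suppose that, for a sequence $\delta\to0$, some $\Psi^\delta$-trajectory stays in $K_{R'}$ for all $t\in\R$. It consists of arcs of $\Psi'$-trajectories, separated by crossings that meet the support of a layer. By Lemma \ref{cross} and \eqref{loop}, each crossing lasts $O(\delta)$ and ends within $O(\delta)$ of its starting point.

At the end of a crossing, $|v_1|$ is bounded below. Before the next crossing, the trajectory must reverse $v_1$, reach another layer, or go around a circle. Since $X_{\Psi'}$ is bounded on $K_{R'}$, consecutive crossings are separated by a time bounded below independently of $\delta$.

Choose the initial points outside the crossings, and pass to a convergent subsequence. By Gronwall's inequality, the trajectories converge to a $\Psi'$-trajectory, uniformly on bounded time intervals with the interiors of the crossings removed. The limit stays in $K_{R'}$ for all time, so it meets some $\Gamma_j\cup\iota\Gamma_j$. After applying $\iota$ if necessary, we may assume that it meets $\Gamma_j$ at a point $z$.

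By transversality, the $\Psi^\delta$-trajectories meet $\Gamma_j$ at points that converge to $z$. By Lemma \ref{cross} and \eqref{loop}, they then leave $K_{R'}$ when $\delta$ is small. This is a contradiction. Taking $\Psi''=\Psi^\delta$ with $\delta$ small, we have proved the following.

\begin{proposition}\label{escape}
Let $\Psi'$ be as in Proposition \ref{mix}, and let $R'>R$. There is a regular $\Psi''$, equal to $\Psi'$ near $K_R$, for which $K_{R'}$ is non-trapping. For all $x\in W$ outside a set of measure less than $2\varepsilon$, the $\Psi''$- and $\Psi'$-trajectories of $x$ coincide on $[0,t_1]$.
\end{proposition}

\section{The real-analytic limit}\label{s5}

In this section we alternate the two operations, with an analytic approximation after each round, and we complete the proof of Theorem \ref{main}.

Fix real bounded continuous functions $f_1,f_2,\dots$ of mean zero that are dense among the real functions of mean zero in $L^2(\mu)$. Put $\varepsilon_k=2^{-k}$.

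\paragraph{The inductive conditions.}
We shall construct numbers $R_k\ge R_{k-1}+1$ and $t_k\ge k$, and compact sets $\mathcal G_k\subset M\times M$ of measure greater than $1-7\varepsilon_k$. We say that a smooth thermostat satisfies $(\mathcal P_k)$ if:
\begin{itemize}
\item $K_{R_k}$ is non-trapping;
\item every pair of trajectories starting in $\mathcal G_k$ stays in $\{h<R_k\}$ during $[0,t_k]$, and is $(t_k,\varepsilon_k)$-good for $f_1,\dots,f_k$.
\end{itemize}
This condition depends only on the restriction of $F$ to $K_{R_k}$, and it is open for uniform convergence there. For the first item, a limit of trapped trajectories is trapped. For the second, use Gronwall's inequality and the compactness of $\mathcal G_k$.

We shall also construct regular stream matrices $\Psi_k$ satisfying $(\mathcal P_k)$, and entire stream matrices $\widehat\Psi_k$ equal to $\Psi_k$ near $K_{R_k}$. Here we lift all functions periodically to $\R^{n+d}$. Once $\Psi_k$ is chosen, we fix $\eta_k>0$ such that every thermostat within $\eta_k$ of $F_{\Psi_k}$ on $K_{R_k}$ satisfies $(\mathcal P_k)$.

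We start with $R_0<\min h$, so that $K_{R_0}$ is empty, with the reference matrix $\Psi_0$, and with $\widehat\Psi_0=0$.

\paragraph{The smooth step.}
Apply Proposition \ref{mix} to $\Psi_{k-1}$ and $K_{R_{k-1}}$, with $\varepsilon=\varepsilon_k$ and $t_0=k$. This gives a matrix $\Psi'$ and a time $t_k$. The flow of $\Psi'$ is defined almost everywhere. So we can choose $R_k\geq R_{k-1}+1$ such that a trajectory stays in $\{h<R_k\}$ during $[0,t_k]$ with probability greater than $1-\varepsilon_k$.

Proposition \ref{escape} with $R'=R_k$ now gives a matrix $\Psi''$. The pairs that fail the second item of $(\mathcal P_k)$ have measure less than $\varepsilon_k+2\varepsilon_k+4\varepsilon_k$. We choose a compact set $\mathcal G_k$ in their complement, of measure greater than $1-7\varepsilon_k$. Then $\Psi''$ satisfies $(\mathcal P_k)$.

\paragraph{The analytic step.}
Let $\chi$ and $\tilde\chi$ be smooth functions of $h$ with compact support in $M$. We take $\chi=1$ on $K_{R_k+2}$, and $\tilde\chi=1$ near $K_{R_k}$ with support in $K_{R_k+1}$. The matrix
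\[
\Xi=\chi\,(\Psi''-\widehat\Psi_{k-1})
\]
vanishes near $K_{R_{k-1}}$. Let $\Xi_\kappa$ be its convolution with $(\kappa/\pi)^{(n+d)/2}e^{-\kappa|z|^2}$. This is an entire stream matrix, and it tends to $\Xi$ uniformly with all derivatives as $\kappa\to\infty$. Define
\[
\widehat\Psi_k=\widehat\Psi_{k-1}+\Xi_\kappa,\qquad
\Psi_k=\Psi''+\tilde\chi\,(\widehat\Psi_k-\Psi'')=\Psi''+\tilde\chi\,(\Xi_\kappa-\Xi).
\]
The two matrices agree near $K_{R_k}$. For large $\kappa$, the matrix $\Psi_k$ is regular and satisfies $(\mathcal P_k)$, and
\begin{equation}\label{real}
\sup_{K_{R_j}}|F_{\Xi_\kappa}|\le2^{-k}\eta_j,\qquad 1\le j<k .
\end{equation}

Let $\rho_k(x)$ be the distance from $x\in\R^{n+d}$ to the complement of the lift of $K_{R_{k-1}}$, and put
\[
\Omega_k=\{x+iy\mid\rho_k(x)\ge1/k,\ |y|\le\rho_k(x)/2\}.
\]
On $\Omega_k$ we have
\[
|\Xi_\kappa(x+iy)|\le\sup|\Xi|\;e^{\kappa|y|^2}\Big(\frac\kappa\pi\Big)^{\frac{n+d}2}\int_{|z|\ge\rho_k(x)}e^{-\kappa|z|^2}dz
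\le2^{\frac{n+d}2}\sup|\Xi|\;e^{-\kappa/(4k^2)} .
\]
We fix $\kappa$ so large that this bound is also at most $2^{-k}$. This completes the induction.

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.}
(i) The sets $\Omega_k$ increase, and their interiors cover the lift of $M$. They cover $\mathbb C^{n+d}$ if $Q$ is the whole product. Hence $\widehat\Psi_k$ converges, with all derivatives, to a real-analytic stream matrix $\widehat\Psi$, which is entire in the latter case. Let $F=F_{\widehat\Psi}$. By \eqref{real}, $F$ is within $\eta_j$ of $F_{\Psi_j}$ on $K_{R_j}$. So $F$ satisfies $(\mathcal P_j)$ for every $j$.

Every compact set is therefore non-trapping. The solutions that exist on $[0,t_k]$ have measure greater than $1-7\varepsilon_k$, and $t_k\to\infty$. Together with reversibility, this shows that almost every solution is global.

For each $j$, the averages
\[
\frac1{t_k}\int_0^{t_k}f_j(\varphi_sx)f_j(\varphi_sx')\,ds
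\]
are bounded and tend to zero in measure on $M\times M$. Their mean squares
\[
\frac1{t_k^2}\int_0^{t_k}\!\!\int_0^{t_k}\langle f_j\circ\varphi_{s-s'},f_j\rangle^2\,ds\,ds'
\]
thus tend to zero. By Wiener's lemma, the spectral measure of $f_j$ has no atoms, so $f_j$ is orthogonal to all eigenfunctions. By density, the only eigenfunctions, invariant functions included, are the constants. The flow is weakly mixing, and Birkhoff's theorem gives the convergence of time averages.

(ii) For $d=1$, condition \eqref{gibbs} gives $F=c(q)e^{p^2/2}$. Suppose that $c(q_0)>0$. Then $\dot p\ge\frac12c(q_0)e^{p^2/2}$ for $q$ near $q_0$ and $p$ large. The integrals of $e^{-p^2/2}$ and $pe^{-p^2/2}$ over $[p_0,\infty)$ tend to zero as $p_0\to\infty$. So an open set of solutions reaches $p=+\infty$ in finite time, with $q$ remaining near $q_0$. The case $c(q_0)<0$ is symmetric. If almost every solution is global, then $F=0$ and $h$ is conserved, so the flow is not ergodic. $\blacksquare$

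\section{Examples}\label{s6}

We apply Theorem \ref{main} to the one-dimensional test problems of \cite{HH1,TBS} and to a many-particle system.

\paragraph{One-dimensional oscillators.}
For $n=m=1$, a stream matrix is a single function $\psi(q,p,\xi)$, odd in $(p,\xi)$. The equations are
\[
\dot q=p,\qquad \dot p=-V'(q)+\psi_\xi-\xi\psi,\qquad \dot\xi=p\psi-\psi_p .
\]
The Nos\'e--Hoover oscillator is $\psi=p$, and the model of \cite{HSH} is $\psi=0.05p+0.32p^3$. For each of the potentials $q^2/2$, $q^4/4$ and $q^4/4-q^2/2$, our construction gives an entire function $\psi$ for which this system is weakly mixing. It has no equilibria, no periodic orbits and no invariant tori. The obstruction observed in \cite{WK} is thus not caused by the number of thermostat variables.

\paragraph{The Lennard-Jones fluid.}
Consider finitely many particles in a periodic box in three dimensions, with a smooth periodic pair potential that has a Lennard-Jones singularity at collisions. The complement $Q$ of the collision set is connected, and $V$ is confining. We may take $m=0$. The result is a simple system in the formalism of \cite{GY}, with one entropy variable and one analytic force $F(q,p)$. On every level of the total energy, it is weakly mixing for the measure induced by $e^Sdq\,dp\,dS$.

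The rate $\dot S$ takes both signs, as it does for the Nos\'e--Hoover thermostat. Otherwise $h$ would be monotone along trajectories, hence conserved by recurrence.

\begin{remark}[Scalar friction is not enough]
For $n\ge2$, one cannot require in Theorem \ref{main} that the force on $p$ be a smooth multiple of $p$. For a radial potential such a force preserves the sign of $q_1p_2-q_2p_1$, whatever the number of thermostat variables.
\end{remark}

\paragraph{Conclusion.}
We have shown that the least number of thermostat variables needed to sample the canonical ensemble ergodically is one for a single degree of freedom and zero otherwise, for every confining potential. The thermostat can be chosen reversible, real-analytic and weakly mixing. It is obtained by prescribing the force on successive energy shells. It remains open whether the same can be achieved with a polynomial force, or with a force for which every solution is global.

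\end{document}
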